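\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\newcommand{\mO}{{\mathcal O}}
\newcommand{\mP}{{\mathcal P}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\BB}{{\mathsf B}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title{Acyclic maps of algebras over an operad,
cyclic and Hochschild homologies over any ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the acyclic maps out of a connective algebra $A$ over any admissible operad. They are the homotopy epimorphisms which are surjective on $\pi_0$, and they correspond bijectively to the perfect ideals of $\pi_0A$. The classification of epimorphisms also holds for operads in connective spectra. The plus-construction along the largest perfect ideal is a localization. For the classical operads it is the nullification of Chataur, Rodr\'{\i}guez and Scherer, but in general it is not a nullification. As an application we determine $gl(R)^+$ over every commutative ground ring. As a Lie algebra up to homotopy it is the cyclic complex of $R$, and as a Leibniz algebra up to homotopy it is the Hochschild complex. This answers a question of these authors. It also extends to all characteristics the Cuvier--Loday theorem and a homotopical form of the Loday--Quillen--Tsygan theorem.
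\end{abstract}

\section*{Introduction}

Quillen's plus-construction kills a perfect normal subgroup of the fundamental group of a space without changing its homology, even with local coefficients. Every acyclic map of connected spaces arises in this way \cite{HH}, and $BGL(R)^+$ defines the algebraic $K$-theory of a ring $R$. In the additive version of this theory $GL(R)$ is replaced by the Lie algebra $gl(R)$. In characteristic zero its Lie homology is freely generated by the cyclic homology of $R$, by Loday--Quillen \cite{LQ} and Tsygan \cite{Ts}. Its Leibniz homology is freely generated by the Hochschild homology of $R$, by Cuvier \cite{Cu} and Loday \cite[10.6]{Lo}.

Plus-constructions for algebras go back to T.~Pirashvili \cite{Pi} and M.~Livernet \cite{Li}. Livernet showed that over $\mathbb Q$ the homotopy groups of $gl(R)^+$ are the cyclic, respectively Hochschild, homology groups of $R$. Following Berrick and Casacuberta \cite{BC}, D.~Chataur, J.~L.~Rodr\'{\i}guez and J.~Scherer \cite{CRS} obtained the plus-construction over any ring as a nullification. It kills the perfect radical of $\pi_0$ and preserves Quillen homology with trivial coefficients. T.~Lawson \cite{La} defined a plus-construction for connective augmented algebras over operads in symmetric spectra. More recently F.~Hebestreit and P.~Scholze \cite{HS} classified by idempotent ideals the $\pi_0$-surjective localizations of connective $E_n$-rings and of animated commutative rings; see also \cite{Lia}.

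We first determine, for every operad, exactly which ideals can be killed and which maps result. Call an ideal $I$ \emph{perfect} if it is spanned by the values of operations having at least two arguments in $I$. The other arguments are arbitrary. Call a map \emph{acyclic} if it is surjective on $\pi_0$ and induces an isomorphism on Quillen cohomology with coefficients in every module over $\pi_0$ of its target.

\medskip
\noindent{\bf Theorem \ref{plus}.}
{\it Let $\mO$ be an admissible operad and $A$ an $\mO$-algebra. For every perfect ideal $I$ of $\pi_0A$ there is a map $\eta:A\to A^+_I$ with the following properties:
\begin{itemize}
\item[(i)] $\eta$ is acyclic and $\pi_0A^+_I\cong\pi_0A/I$.
\item[(ii)] For every $B$, the map $\map(A^+_I,B)\to\map(A,B)$ is a weak equivalence onto the components of the maps which kill $I$.
\item[(iii)] A map out of $A$ which is surjective on $\pi_0$ is acyclic if and only if it is a homotopy epimorphism, if and only if it is equivalent to $\eta$ for some perfect ideal $I$.
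\end{itemize}}

The construction attaches cells in two consecutive dimensions. This idea is Quillen's and has been used for algebras since \cite{Pi,Li}. To our knowledge, what is new is the exact condition on $I$ together with (ii) and (iii) for an arbitrary operad. Theorem~\ref{spectra} gives the version for operads in spectra. Taking for $I$ the largest perfect ideal yields a localization functor $A\mapsto A^+$ (Theorem~\ref{local}). For the classical operads this recovers the main theorem of \cite{CRS}. For general operads the radical used there need not be an ideal, and $A\mapsto A^+$ need not be a nullification.

The authors of \cite{CRS} define $HC^\infty_*(R)$ and $HH^\infty_*(R)$ as the homotopy groups of $gl(R)^+$ in the categories of Lie and Leibniz algebras up to homotopy. They describe these groups up to degree three in terms of Quillen homology, and leave open whether they agree with the classical theories over $\mathbb Z$. We use Theorem~\ref{plus} to show that they do, and we find the whole homotopy type.

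\medskip
\noindent{\bf Theorem \ref{matrices}.}
{\it Let $k$ be any commutative ring and $R$ a flat unital associative $k$-algebra. As a Lie algebra up to homotopy, $gl(R)^+$ is naturally equivalent to the cyclic complex $CC(R)$ with zero operations. As a Leibniz algebra up to homotopy, it is naturally equivalent to the Hochschild complex $CH(R)$ with zero operations. In particular
$$HC^\infty_*(R)\cong HC_*(R)\qquad\mbox{and}\qquad HH^\infty_*(R)\cong HH_*(R).$$}

Without flatness, and for differential graded $R$, the same holds with the derived cyclic and Hochschild complexes. In the Lie case the unit can be replaced by $H$-unitality, and by nothing weaker (Proposition~\ref{nonunital}). One consequence involves only classical objects.

\medskip
\noindent{\bf Corollary} (see \ref{homology}){\bf .}
{\it For a unital algebra $R$ over a field of any characteristic, the Leibniz homology $HL_*(gl(R))$ is isomorphic as a graded vector space to the tensor algebra on $HH_{*-1}(R)$.}

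\medskip
Outside characteristic zero, the results we know in this direction concern low degrees \cite{KL,LP} or hold up to isogeny \cite{Be}. The classical proofs use complete reducibility to pass to $gl(k)$-coinvariants. We replace this step by the filtration of mixed tensors by traceless tensors, which turns out to have the expected quotients over any ring. In characteristic zero this filtration is studied in \cite{PS}, and the corresponding complexes of paths and cycles underlie the work of Hanlon \cite{Ha} and Dotsenko \cite{Do}. In the Lie case our result concerns the homology of $gl(R)$ as an algebra up to homotopy, where symmetric groups act through homotopy orbits. We make no claim about strict Chevalley--Eilenberg homology in positive characteristic.

Section~1 sets up perfect ideals and proves a Whitehead theorem. Section~2 contains the main theorem, and Section~3 compares localization with nullification. In Section~4 we filter the bar construction of $gl(R)$. The last section identifies $gl(R)^+$.

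\section{Algebras, ideals and Quillen cohomology}

We fix a commutative ring $k$. Differentials lower the degree, $s$ denotes suspension, and the Koszul sign rule is in force.

\head{Algebras over an operad} Let $\mO$ be an operad in non-negatively graded complexes of $k$-modules. We impose no condition on $\mO(0)$ or $\mO(1)$. We assume that $\mO$ is \emph{admissible}: the $\mO$-algebras in unbounded complexes form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections. Cofibrant operads are admissible \cite{BM,Sp}. Algebras are non-negatively graded unless we say otherwise, and $\pi_iA$ is the $i$-th homology group of $A$. We write $\map(A,B)$ for the homotopy function complex \cite{Hir}. A map $A\to B$ is a \emph{homotopy epimorphism} if, for every $X$, the map $\map(B,X)\to\map(A,X)$ is a weak equivalence onto a union of components.

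An algebra is \emph{quasi-free} if, forgetting the differential, it is the free algebra $\mO(V)$ on a non-negatively graded projective module $V$. Such algebras are cofibrant, and we tacitly replace algebras by quasi-free ones when needed.

Suppose that the relative homology groups $\pi_i(B,A)$ of a map $A\to B$ vanish for $i<n$. Then $B$ may be replaced by a quasi-free extension $A\amalg\mO(W)$ with $W$ in degrees $\geq n$. Indeed, for $m=n,n+1,\dots$ we attach one generator of degree $m$ for each element of the current $m$-th relative group. This changes nothing in degrees below $m$, so afterwards the relative groups vanish up to degree $m$.

\head{Perfect ideals} Let $\Lambda$ be a $\pi_0\mO$-algebra and $I$ an ideal. Let $I^{[2]}$ be the span of the elements $o(a_1,\dots,a_r)$ in which at least two of the $a_i$ lie in $I$. It is an ideal contained in $I$, and $I/I^{[2]}$ is a module over $\Lambda/I$. The ideal $I$ is \emph{perfect} if $I=I^{[2]}$. For associative, commutative, Lie and Leibniz algebras, the binary products of elements of $I$ already span an ideal. So in these cases $I^{[2]}$ is the usual square of $I$.

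A sum of perfect ideals is perfect, so there is a largest one, $\mP\Lambda$. The image of a perfect ideal under a morphism generates a perfect ideal, so morphisms preserve $\mP$. Finally $\mP(\Lambda/\mP\Lambda)=0$, because the preimage $J$ of this ideal satisfies $J=J^{[2]}+\mP\Lambda=J^{[2]}$.

\head{Quillen cohomology} Let $A=\mO(V)$ be quasi-free, with a map $\varepsilon:A\to\Lambda$. A $\Lambda$-module $M$ is a left module over the enveloping algebra $U=U(\Lambda)$. The complex of derivations from $A$ to $M$ is $\Hom_U(\LL(A),M)$, where $\LL(A)=U\otimes V$ has the linearized differential. Explicitly, if $dv=\sum o(v_1,\dots,v_r)$, then
\begin{equation}\label{linear}
\partial(1\otimes v)=\sum\sum_i o(\varepsilon v_1,\dots,-,\dots,\varepsilon v_r)\otimes v_i ,
\end{equation}
where operations of positive degree act by zero. The cohomology of this complex is $H^*_Q(A;M)$. The functor $\LL$ is left Quillen, with right adjoint $M\mapsto\Lambda\ltimes M$. Hence $H^*_Q$ is homotopy invariant. Moreover $\map(A,\Lambda)$ is discrete, so with base point $\varepsilon$ we have
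\begin{equation}\label{represent}
\pi_1\map(A,\Lambda\ltimes s^{n+1}M)\cong H^n_Q(A;M).
\end{equation}
If $\mO(0)=0$ and $\mO(1)=k$, the Quillen homology $H^Q_*(A)$ is the homology of $k\otimes_U\LL(A)$.

A map $f:A\to B$ is \emph{acyclic} if $\pi_0f$ is surjective and $f$ induces an isomorphism on $H^*_Q(-;M)$ for every $\pi_0B$-module $M$. Take $\Lambda=\pi_0B$. As $\LL(A)$ and $\LL(B)$ are bounded below complexes of projective $U$-modules, the second condition says exactly that $\LL(A)\to\LL(B)$ is a quasi-isomorphism. In particular acyclic maps preserve $H^Q_*$.

\head{A Whitehead theorem} The following holds without any nilpotence hypothesis.

\begin{proposition}\label{whitehead}
If $f:A\to B$ is acyclic, then $I=\ker\pi_0f$ is perfect. If moreover $I=0$, then $f$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Suppose that $B=A\amalg\mO(W)$ with $W$ in degrees $\geq n\geq1$, so that $B_i=A_i$ for $i<n$. Let $M$ be a $\pi_0B$-module. The derivations from $B$ to $M$ which vanish on $A$ form a complex $\Hom(W,M)$. It is acyclic by hypothesis and zero below degree $n$. Hence every $n$-cocycle is zero.

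Let $\delta:B_n\to M$ be a linear map which vanishes on $A_n$ and on boundaries, and which satisfies
$$\delta\,o(b,a_2,\dots,a_r)=o(\delta b,a_2,\dots,a_r)\qquad(o\in\mO(r)_0,\ b\in B_n,\ a_i\in A_0).$$
Any product of degree $n$ with no argument of degree $n$ has all its arguments in $A$. So $\delta$ is an $n$-cocycle, and $\delta=0$.

Take first $n=1$ and $M=I/I^{[2]}$, and let $\delta b$ be the class of $db\in A_0$. This map is surjective and satisfies the conditions above. Thus $I=I^{[2]}$.

Suppose now that $I=0$, and that $n$ is the least integer with $M=\pi_n(B,A)\neq0$. Choose $W$ in degrees $\geq n$. The elements of $\mO(r)_0$ and $A_0$ act on the complex $B/A$ by chain maps, and boundaries act null-homotopically. So $M=H_n(B/A)$ is a module over $\pi_0A=\pi_0B$. The projection $\delta:B_n\to M$ is surjective and satisfies the conditions above. This is a contradiction.
\end{proof}

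\section{The plus-construction along a perfect ideal}

\head{Systems} A \emph{system} in $A$ consists of a set $S$, elements $x_\alpha\in A_0$ and $b_\alpha\in A_1$ for $\alpha\in S$, and for each $\alpha$ an equation
\begin{equation}\label{system}
db_\alpha=x_\alpha-\sum o(x_\beta,x_\gamma,a_3,\dots,a_r).
\end{equation}
The sum is finite, and each summand has its own $r\geq2$, $o\in\mO(r)_0$, $\beta,\gamma\in S$ and $a_i\in A_0$. The classes of the $x_\alpha$ generate a perfect ideal $I$ of $\pi_0A$. Conversely every perfect ideal comes from a system: let the $x_\alpha$ represent all its elements.

Let $g:A\to X$ be a map and $J$ a differential ideal of $X$. The sums in (\ref{system}) define a chain endomorphism $T$ of the product $J^S$ by
$$(Tu)_\alpha=\sum o(u_\beta,gx_\gamma,ga_3,\dots,ga_r).$$
In this notation (\ref{system}) reads $db=(1-T)x$. We attach to $A$ generators $y_\alpha$ of degree $1$ and $z_\alpha$ of degree $2$:
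$$A^+_I=A\amalg\mO(y_\alpha,z_\alpha),\qquad dy=x,\qquad dz=(1-T)y-b .$$
Then $d^2z=0$, and the inclusion $\eta:A\to A^+_I$ is a cofibration. We say that a map $g$ \emph{kills} $I$ if $\pi_0g$ vanishes on $I$.

\begin{lemma}\label{lift}
Let $p:X\to Y$ be a fibration of possibly unbounded algebras. Let $g:A\to X$ and $h:A^+_I\to Y$ satisfy $pg=h\eta$. If $g$ kills $I$, then $g$ extends to a lift of $h$.
\end{lemma}

\begin{proof}
Let $J=\ker p$, and choose $w_\alpha\in X_1$ with $dw_\alpha=gx_\alpha$. The formula
$$u\mapsto\Big((-1)^{|u|}\sum o(u_\beta,w_\gamma,ga_3,\dots,ga_r)\Big)_\alpha$$
is a null-homotopy of $T$ on $J^S$. So $1-T$ induces the identity on $H_*(J^S)$.

Lift $hy$ and $hz$ to families $\tilde y$ and $\tilde z$ in $X$. The errors
$$e_1=d\tilde y-gx,\qquad e_2=d\tilde z-(1-T)\tilde y+gb$$
lie in $J^S$ and satisfy $de_1=0$ and $de_2=-(1-T)e_1$. Hence $e_1=du_0$ for some $u_0\in J^S$, and $e_2+(1-T)u_0$ is a cycle. We can write this cycle as $dv-(1-T)c$ with $v,c\in J^S$ and $dc=0$. Put $u=u_0+c$. Then $du=e_1$ and $dv-(1-T)u=e_2$. So $y\mapsto\tilde y-u$, $z\mapsto\tilde z-v$ defines the required lift.
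\end{proof}

\begin{theorem}\label{plus}
Let $\mO$ be an admissible operad and $A$ an $\mO$-algebra. For every perfect ideal $I$ of $\pi_0A$, the map $\eta:A\to A_I^+$ has the following properties:
\begin{itemize}
\item[(i)] $\eta$ is acyclic and $\pi_0A^+_I\cong\pi_0A/I$.
\item[(ii)] For every $B$, the map $\map(A^+_I,B)\to\map(A,B)$ is a weak equivalence onto the components of the maps which kill $I$.
\item[(iii)] A map $f:A\to B$ which is surjective on $\pi_0$ is acyclic if and only if it is a homotopy epimorphism, if and only if $I=\ker\pi_0f$ is perfect and $f$ is equivalent under $A$ to $\eta$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The algebras $A$ and $A_I^+$ agree in degree $0$, and the new boundaries span the ideal generated by the $x_\alpha$. This computes $\pi_0$. Take $\Lambda=\pi_0A/I$. The quotient $\LL(A_I^+)/\LL(A)$ is $U$-free on the $y_\alpha$ and $z_\alpha$. Since $\varepsilon x_\gamma=0$, formula (\ref{linear}) gives $\partial z_\alpha=y_\alpha$ in this quotient. So it is contractible.

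(ii) Compute both spaces with a Reedy fibrant simplicial resolution $B_\bullet$ of $B$. Lifting $\partial\Delta[n]\to\Delta[n]$ against $\Hom(A_I^+,B_\bullet)\to\Hom(A,B_\bullet)$ amounts to lifting $\eta$ against the fibration from $B_n$ to its matching object. If the given simplex $A\to B_n$ lies in a component of maps killing $I$, then it kills $I$, since $B_n\simeq B$. By Lemma~\ref{lift} the map is a trivial fibration over these components. By (i) its image meets no other component.

(iii) By (ii), $\eta$ is a homotopy epimorphism. By (\ref{represent}), a homotopy epimorphism which is surjective on $\pi_0$ is acyclic. Finally let $f$ be acyclic. Its kernel $I$ is perfect by Proposition~\ref{whitehead}, and $f$ extends to $g:A_I^+\to B$ by Lemma~\ref{lift}. The map $g$ is bijective on $\pi_0$, and it is acyclic because $f$ and $\eta$ are. By Proposition~\ref{whitehead} it is a quasi-isomorphism.
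\end{proof}

In particular $A_I^+$ does not depend, up to equivalence under $A$, on the chosen system.

\head{Operads in spectra} In this paragraph, which is not used later, we work with $\infty$-categories. We use the following rectification result \cite[Section~4]{BCN}. An operad in connective $H\mathbb Z$-modules is modelled by a cofibrant non-negatively graded operad in complexes, and the model category of algebras over the latter presents the $\infty$-category of algebras over the former.

\begin{theorem}\label{spectra}
Let $\mO$ be an operad in connective spectra and $A$ a connective $\mO$-algebra. For every perfect ideal $I$ of $\pi_0A$ there is a map of connective algebras $A\to A_I^+$ which satisfies Theorem~\ref{plus}(ii) and has $\pi_0A_I^+\cong\pi_0A/I$. Every epimorphism from $A$ to a connective algebra which is surjective on $\pi_0$ is of this form.
\end{theorem}

\begin{proof}
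Write each element $x_\alpha$ of $I$ as a sum $q_\alpha=\sum o(x_\beta,x_\gamma,a_3,\dots,a_r)$ in $\pi_0A$. Let $G$ be the free algebra on symbols for the $a_i$, and let $F$ be obtained from $G$ by freely adjoining symbols $x_\alpha$. Working under $G$, let $W$ be the coequalizer of the identity of $F$ and the endomorphism $x_\alpha\mapsto q_\alpha$. The evident map $F\to A$ extends to $W$. So does the map $F\to G$ sending each $x_\alpha$ to $0$. Put $A_I^+=A\amalg_WG$.

Let $h:A\to B$ be a map, and use it to regard $B$ as an algebra under $G$. The fibre of $\map(A_I^+,B)\to\map(A,B)$ over $h$ is the space of paths in $\map_G(W,B)$ from $W\to A\to B$ to $W\to G\to B$. The space $\map_G(W,B)$ is the equalizer of the identity and of the self-map $q$ of $Y=\prod_\alpha\Omega^\infty B$ defined by the $q_\alpha$.

Each summand of $q_\alpha$ factors through $\Omega^\infty B\wedge\Omega^\infty B$, and the diagonal $S^n\to S^n\wedge S^n$ is null for $n\geq1$. So $q$ induces zero on the homotopy groups of the component $Y_0$ of $0$. Hence $1-q$ is a self-equivalence of $Y_0$, and the part of $\map_G(W,B)$ over $Y_0$ is contractible. The fibre over $h$ is therefore contractible if $h$ kills $I$, and empty otherwise. Taking $B$ discrete computes $\pi_0A_I^+$.

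Conversely let $f:A\to B$ be an epimorphism, surjective on $\pi_0$ with kernel $I$. The functor $H\mathbb Z\wedge-$ from $\mO$-algebras to $H\mathbb Z\wedge\mO$-algebras preserves push-outs, hence epimorphisms. On connective algebras it preserves $\pi_0$ and detects equivalences. So $I$ is perfect by Theorem~\ref{plus}(iii). The induced map $A_I^+\to B$ is an epimorphism which is bijective on $\pi_0$, so it is an equivalence by the same theorem.
\end{proof}

For $\mO=E_n$ the perfect ideals are the idempotent ones, as in \cite{HS}.

\section{Localization and nullification}

We return to differential graded algebras and put $A^+=A^+_{\mP\pi_0A}$.

\head{A universal acyclic map} A \emph{shape} $\sigma$ consists of countably many unknowns $x_\alpha$, countably many parameters $t_j$, and for each $\alpha$ a formal sum $q_\alpha$ as in (\ref{system}), in which each $a_i$ is an unknown or a parameter. Indexing by subsets of $\mathbb N$, the shapes form a set. Let
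$$W_\sigma=\mO(x_\alpha,t_j,b_\alpha),\qquad db_\alpha=x_\alpha-q_\alpha,\qquad G_\sigma=\mO(t_j),$$
and let $u_\sigma:W_\sigma\to G_\sigma$ send the $x_\alpha$ and $b_\alpha$ to zero. The kernel of $\LL(W_\sigma)\to\LL(G_\sigma)$ is free on the $x_\alpha$ and $b_\alpha$, with $\partial b_\alpha=x_\alpha$. So $u_\sigma$ is acyclic. By Theorem~\ref{plus} it is the plus-construction of $W_\sigma$ along the ideal generated by the $x_\alpha$. Put $u=\coprod_\sigma u_\sigma$.

\begin{theorem}\label{local}
For every admissible operad, $A\to A^+$ is the homotopical localization with respect to $u$. It is given functorially by the homotopy push-out of
$$\textstyle\coprod G_\sigma\longleftarrow\coprod W_\sigma\longrightarrow A,$$
where the coproducts run over all shapes $\sigma$ and all maps $W_\sigma\to A$.
\end{theorem}

\begin{proof}
A map $W_\sigma\to B$ is a system in $B$, so it sends the $x_\alpha$ into $\mP\pi_0B$. Conversely every element of $\mP\pi_0B$ occurs in a countable system. To see this, write an equation (\ref{system}) for it, then one for each of the finitely many new unknowns, and so on.

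The spaces $\map(W_\sigma,B)$ are non-empty, so $B$ is $u$-local if and only if it is $u_\sigma$-local for every $\sigma$. By Theorem~\ref{plus}(ii), this means that $\mP\pi_0B=0$. Hence $A^+$ is $u$-local. Every map from $A$ to a $u$-local algebra $B$ kills $\mP\pi_0A$, so $\map(A^+,B)\simeq\map(A,B)$.

To compute the homotopy push-out, replace each $u_\sigma$ by the cofibration $\eta$. The result is the construction of Section~2 for the union of all these systems, whose ideal is $\mP\pi_0A$.
\end{proof}

\head{The classical operads} Assume that $\mO(0)=0$ and $\mO(1)=k$. Assume also that $\mP\Lambda$ is always spanned by products of two or more of its own elements. This holds if $\pi_0\mO$ is the associative, commutative, Lie or Leibniz operad. Then $\mP\Lambda$ is the largest subalgebra equal to its own square, which is the radical of \cite{CRS}.

The proof above applies to any set of shapes whose systems reach every element of these radicals. We may therefore keep only the shapes without parameters given by the trees of \cite{CRS}. For these $G_\sigma=0$, and $\coprod W_\sigma$ is their universal acyclic algebra. The localization becomes a nullification and the push-out becomes a cofibre. This is \cite[Theorem~3.1]{CRS}.

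\head{Two examples} Let $k$ be a field and $\mO$ the free operad on one binary operation, which is cofibrant. Products which are not listed are zero.

The algebra with basis $e,z,j$ and products $ee=e$, $ze=j$ has iterated squares $\langle e,j\rangle\supset\langle e\rangle=\langle e\rangle^2$. The last term is not an ideal. So the radical of \cite{CRS} cannot be used for all operads.

Let now $\Lambda$ have basis $z,i,j$ and products $zi=j$, $ji=i$. The ideal $I=\langle i,j\rangle$ is perfect, since $i=ji$ and $j=z(ji)$. Regard $I$ as an algebra in its own right. There $I^{[2]}=\langle i\rangle$ and $\langle i\rangle^{[2]}=0$, so $\mP I=0$. In the fibration $I\to\Lambda\to\Lambda/I$ the fibre and the base are thus $u$-local, while $\Lambda$ is not. For any $X$, the $X$-null algebras are closed under such extensions. Hence $A\mapsto A^+$ is not the nullification with respect to any algebra.

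\section{Bar constructions and traceless tensors}

From now on $\mL$ is the Lie or the Leibniz operad over $k$, and $\mO\to\mL$ is a cofibrant replacement. We take $\mO(0)=0$, $\mO(1)=k$, and $\mO(n)$ degreewise $k[\Sigma_n]$-projective. Different choices are Quillen equivalent, so they give the same plus-construction by Theorem~\ref{plus}(ii).

\head{Bar and cobar constructions} Let $K$ be the Koszul dual cooperad of $\mL$. The module $K(n)$ lies in degree $n-1$. It is the sign representation in the Lie case and the regular representation in the Leibniz case. Both operads are Koszul over any ring: the inclusion of $K$ in the operadic bar construction $\BB\mL$ is a quasi-isomorphism. For the Lie operad see \cite{F1}. For the Leibniz operad this follows from the criterion of \cite{F1} and the vanishing of the higher homology of free Leibniz algebras \cite[\S3]{LP}.

In the Lie case let $C=\BB\mO$, with its universal twisting morphism $\theta:C\to\mO$. In the Leibniz case let $C=K$, and let $\theta:C\to\mO$ lift the canonical twisting morphism $K\to\mL$. In both cases:
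\begin{itemize}
\item[(a)] $C(1)=k$, and for $n\geq2$ the complex $C(n)$ consists of projective $k[\Sigma_n]$-modules in positive degrees.
\item[(b)] $C$ is joined to $K$ by quasi-isomorphisms of degreewise $k$-projective cooperads, compatible with the twisting morphisms to $\mL$. In the Lie case these are $\BB\mO\to\BB\mL\leftarrow K$.
\item[(c)] $\theta$ induces a quasi-isomorphism from the cobar construction of $C$ to $\mO$.
\end{itemize}
The bar construction of an $\mO$-algebra $A$ is the $C$-coalgebra
$$\BB A=\bigoplus_{n\geq1}C(n)\otimes_{\Sigma_n}A^{\otimes n}$$
with the differential twisted by $\theta$. The cobar construction $\Omega\BB A$ is the algebra $\mO(\BB A)$. Its differential sends a generator $v$ to its boundary in $\BB A$ plus terms $\pm\theta(c)(v_1,\dots,v_r)$, where the $c\otimes v_1\otimes\dots\otimes v_r$ are the components of the coproduct of $v$. Under (a) and (c), if $A$ is degreewise projective, the counit $\Omega\BB A\to A$ is a quasi-isomorphism \cite[Theorem~4.2.4]{F2}. The counit kills the generators with $n\geq2$.

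Let $\bA$ be the category whose objects are the sets $\{1,\dots,n\}$, $n\geq1$, and whose morphisms are the surjections with a total order on each fibre. An associative algebra $A$ defines a functor $n\mapsto A^{\otimes n}$ on $\bA$, by multiplying along fibres. If $A$ is regarded as an $\mL$-algebra by the commutator, the differential of $\BB A$ uses only this functor. So $\BB X=\bigoplus C(n)\otimes_{\Sigma_n}X(n)$ is defined for every functor $X$ from $\bA$ to complexes. It is exact in $X$ by (a).

With $K$ in place of $C$, the suspension $s\BB A$ is $\bigoplus_{n\geq1}(sA)^{\otimes n}$ in the Leibniz case, and its quotient by the symmetric groups in the Lie case. Apart from the internal differential of $A$, its differential is a sum over the ordered pairs $(i,j)$ with $i\neq j$. The $(i,j)$ term multiplies the $i$-th entry by the $j$-th, using $sa\otimes sb\mapsto(-1)^{|a|}s(ab)$, and puts the product in place $\min(i,j)$.

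\head{Traceless tensors} Let $E=gl(k)$ be the algebra of infinite matrices with finitely many non-zero entries, with basis $e_{ij}$. A \emph{diagram} on a finite set is an oriented graph on it in which every vertex has at most one incoming and at most one outgoing edge. Its components are paths, possibly reduced to a vertex, and cycles, possibly reduced to a loop. Write $p(\mu)$ for the set of paths of $\mu$. A diagram on $n$ vertices with $a$ paths has $n-a$ edges.

A diagram $\mu$ on $\{1,\dots,n\}$ defines a contraction
$$c_\mu:E^{\otimes n}\longrightarrow E^{\otimes p(\mu)}.$$
It multiplies the matrices along each path and takes the trace of the product along each cycle. A tensor is \emph{traceless} if it is killed by the contractions of all diagrams with one edge, loops included. Let $E^{\langle S\rangle}\subset E^{\otimes S}$ be the module of traceless tensors.

Let $F^a(n)\subset E^{\otimes n}$ be the common kernel of the $c_\mu$ for the diagrams $\mu$ with fewer than $a$ paths. Thus $F^0(n)=E^{\otimes n}$ and $F^{n+1}(n)=0$.

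\begin{lemma}\label{traceless}
Over any ring $k$, the contractions induce an isomorphism
$$F^a(n)/F^{a+1}(n)\cong\bigoplus_\mu E^{\langle p(\mu)\rangle},$$
where $\mu$ runs over the diagrams with $a$ paths. These modules are projective.
\end{lemma}

\begin{proof}
Adding an edge to a diagram lowers the number of paths by one. So $c_\mu$ maps $F^a(n)$ to traceless tensors, and the induced map is injective by the definition of $F^{a+1}(n)$.

For surjectivity, fix $\mu$ and $t\in E^{\langle p(\mu)\rangle}$. Assign to the edges of $\mu$ distinct indices which do not occur in $t$. Define $\tilde t\in E^{\otimes n}$ as follows. On a path whose edges have indices $l_1,\dots,l_m$, replace $e_{ij}$ by $e_{il_1}\otimes e_{l_1l_2}\otimes\dots\otimes e_{l_mj}$. On a cycle whose edges have indices $l_1,\dots,l_m$, put $e_{l_ml_1}\otimes e_{l_1l_2}\otimes\dots\otimes e_{l_{m-1}l_m}$. Then $c_\mu\tilde t=t$.

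Any other diagram $\nu$ with at most $a$ paths has at least as many edges as $\mu$. So it has an edge $v\to w$ which is not in $\mu$, and $c_\nu$ factors through the contraction of this edge. If $v$ ends a path of $\mu$ and $w$ starts one, this contraction kills $\tilde t$ because $t$ is traceless. Otherwise it pairs one of the new indices with a different index, and again kills $\tilde t$. So $\tilde t$ lies in $F^a(n)$ and maps to $t$ in the summand of $\mu$ and to zero in the others.

By induction on $n$, the quotients with $a<n$ are projective. So $E^{\langle n\rangle}=F^n(n)$ is a direct summand of $E^{\otimes n}$.
\end{proof}

For a morphism $f$ of $\bA$ we have $c_\nu f_*=c_\mu$, where $\mu$ is obtained from $\nu$ by replacing each vertex by its fibre, arranged in a chain. Similarly, taking the trace of the $i$-th factor and then applying $c_\nu$ gives $c_\mu$, where $\mu$ is $\nu$ together with a loop at $i$. In both cases $\mu$ and $\nu$ have the same paths. So both operations preserve the filtration $F^a$.

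The same formulas describe their action on the quotients. The morphism $f$ contracts the edges joining consecutive elements of its fibres, and acts by zero if one of these edges is missing. The trace erases the loop at $i$, and acts by zero if there is no such loop.

\head{The filtration of the bar construction} Let $R$ be a non-negatively graded differential associative algebra, degreewise projective over $k$. Then $gl(R)^{\otimes n}=E^{\otimes n}\otimes R^{\otimes n}$ as functors on $\bA$. Put
$$V=\BB\, gl(R),\qquad V^a=\BB(F^a\otimes R^{\otimes\bullet}),\qquad Q=V/V^1.$$
Diagrams without paths are permutations, so
$$Q=\bigoplus_{n\geq1}C(n)\otimes_{\Sigma_n}\big(k[\Sigma_n]\otimes R^{\otimes n}\big),$$
with $\Sigma_n$ acting on $k[\Sigma_n]$ by conjugation. Contracting edges preserves the number $r$ of cycles, so $Q=\bigoplus_{r\geq1}Q_r$ as a complex.

Let $\Lambda=\pi_0R/[\pi_0R,\pi_0R]$, with zero operations, and let $U=U(\Lambda)$. The trace is a map of algebras $\varepsilon:gl(R)\to\Lambda$. By (\ref{linear}), the complex $\LL(\Omega V)$ is $U\otimes V$ with a differential $1\otimes d+\partial'$. In each term of $\partial'$, one or more of the matrices are erased and their traces act on $U$. This is because $\varepsilon$ vanishes on all generators except single matrices. Hence the $U\otimes V^a$ are subcomplexes, and on their quotients $\partial'$ erases loops.

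\begin{proposition}\label{paths}
If $R$ is unital, the subcomplex $U\otimes V^1$ of $\LL(\Omega V)$ is acyclic.
\end{proposition}

\begin{proof}
By (a) and (b), $C(n)$ is $\Sigma_n$-homotopy equivalent to a complex concentrated in degrees $\geq n-1$. Also $F^a(n)=0$ for $n<a$. Filtering by $n$, we see that $U\otimes V^a$ has no homology below degree $a-1$. So it suffices to show that $U\otimes(V^a/V^{a+1})$ is acyclic for every $a\geq1$.

Describe this complex by Lemma~\ref{traceless}, and filter it by the number $q$ of vertices lying on cycles. This filtration is increasing and exhaustive. Both $\partial'$ and the contraction of an edge in a cycle lower $q$. After numbering the paths and the vertices on cycles, the $q$-th quotient becomes
\begin{equation}\label{piece}
Z\otimes_{\Sigma_a\times\Sigma_q}\big(U\otimes E^{\langle a\rangle}\otimes k[\Sigma_q]\otimes R^{\otimes q}\big),
\end{equation}
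where
$$Z=\bigoplus_{p_1,\dots,p_a\geq1}C(p_1+\dots+p_a+q)\otimes R^{\otimes p_1}\otimes\dots\otimes R^{\otimes p_a}.$$
The differential of $Z$ consists of the internal differentials and the terms which contract edges in the paths.

The group $\Sigma_a\times\Sigma_q$ permutes the summands of $Z$. The stabilizer of a summand embeds in $\Sigma_{p_1+\dots+p_a+q}$, because every $p_i\geq1$. By (a), $Z$ is a bounded below complex of projective $k[\Sigma_a\times\Sigma_q]$-modules. If it is acyclic, it is therefore equivariantly contractible, and (\ref{piece}) is acyclic.

No coinvariants occur in $Z$. Filtering by $p_1+\dots+p_a$ and using (b), we may thus replace $C$ by $K$ without changing its homology. Then $sZ$ is spanned by $a$ non-empty paths with vertices labelled in $sR$, together with $q$ further vertices of degree one. In the Leibniz case there is also a total order on all the vertices. Contracting an edge multiplies the two labels, and the new vertex takes the earlier of the two places.

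Let $h$ add a vertex labelled $s1$ at the start of the first path, placed last in the total order. Contracting the new edge gives back the original element, with its original order. All other terms of the differential anticommute with $h$. So $dh+hd=1$.
\end{proof}

\section{Applications to algebras of matrices}

We keep the notation of Section~4. Let $CH(R)$ be the Hochschild complex of $R$, and $CC(R)$ the total complex of the cyclic bicomplex \cite[2.1]{Lo}.

\head{One cycle} The next lemma is in the spirit of the description by Feigin and Tsygan \cite{FT} of cyclic homology as a derived functor. It does not require a unit.

\begin{lemma}\label{cyclic}
In the Lie case, $Q_1$ is naturally homotopy equivalent to $CC(R)$.
\end{lemma}

\begin{proof}
Both complexes make sense for any functor $X$ on $\bA$ in place of $R^{\otimes\bullet}$. Both have the form $\bigoplus_nD(n)\otimes_{\Sigma_n}X(n)$, with $D(n)$ a non-negatively graded projective $k[\Sigma_n]$-module. So each can be written $\mathcal N\otimes_\bA X$, where $\mathcal N$ is a non-negatively graded complex of projective contravariant functors on $\bA$. The complex $\mathcal N(w)$ is the value on the representable functor $X=k\bA(w,-)$. In other words, it is the multilinear part of the value on the free non-unital algebra on $w$ letters.

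The group $\Sigma_n$ acts freely on $\bA(w,n)$. For this $X$, the cyclic bicomplex is therefore quasi-isomorphic to Connes' complex of cyclic coinvariants. For the same reason we may replace $C$ by $K$ in $Q_1$, and this also gives Connes' complex.

A basis element of Connes' complex is a cyclic order on the $w$ letters together with a non-empty set of cuts among the $w$ gaps. The differential removes one cut at a time, with alternating signs. So we obtain one copy of the chain complex of a $(w-1)$-simplex for each cyclic order.

Hence both complexes $\mathcal N$ are projective resolutions of the same functor, namely the quotient of $k\bA(-,1)$ spanned by cyclic words. They are therefore homotopy equivalent.
\end{proof}

\head{The trace map} In the Lie case put $N=Q_1$, and let $\tau:V\to N$ be the projection.

In the Leibniz case put $N=CH(R)$. Here $sQ_1$ is spanned by cycles whose vertices are labelled in $sR$ and totally ordered. Reading the cycle from its least vertex and forgetting the order gives a map $Q_1\to N$. It is a chain map, because the edge contractions become the Hochschild faces and the least vertex remains least. Let $\tau:V\to Q_1\to N$ be the composite.

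In both cases we give $N$ zero operations. Then $\pi_0N=\Lambda$, and $\tau$ is the usual trace in degree zero. The chain map $\tau$ extends uniquely to a map of coalgebras
$$\Phi:V\longrightarrow\BB N=\bigoplus_{r\geq1}C(r)\otimes_{\Sigma_r}N^{\otimes r}.$$
It is a sum over the partitions $\pi$ of $\{1,\dots,n\}$. The term of $\pi$ applies the decomposition map
$$\Delta_\pi:C(n)\to C(\pi)\otimes\bigotimes_{b\in\pi}C(b)$$
and then applies $\tau$ to each block. A partition with a cycle on each block is the same thing as a permutation. So $\Phi$ factors through a map $\Psi:Q\to\BB N$. This map sends $Q_r$ to $C(r)\otimes_{\Sigma_r}N^{\otimes r}$ by decomposing along the partition into cycles.

\begin{lemma}\label{cycles}
The map $\Psi$ is a quasi-isomorphism in the Lie case. It is a quasi-isomorphism in the Leibniz case if $R$ is unital.
\end{lemma}

\begin{proof}
\emph{Lie case.} Filter both sides by the total number $n$ of vertices. On the $n$-th quotient, $\Psi$ is obtained by applying $-\otimes_{\Sigma_n}R^{\otimes n}$ to
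$$\bigoplus_{\mu\in\Sigma_n}C(n)\longrightarrow\bigoplus_{\mu\in\Sigma_n}C(\pi_\mu)\otimes\bigotimes_{b\in\pi_\mu}C(b).$$
Here $\pi_\mu$ is the partition into cycles, and the map is $\Delta_{\pi_\mu}$ on the summand of $\mu$. The decomposition maps of $K$ are isomorphisms between free modules of rank one. By (b) the displayed map is a quasi-isomorphism.

Both sides are complexes of projective $k[\Sigma_n]$-modules. For the left side this is (a). For the right side, (a) shows that the summand of $\mu$ is projective over the stabilizer of $\pi_\mu$, which is a product of wreath products and contains the stabilizer of $\mu$. So the map is an equivariant homotopy equivalence, and $\Psi$ is a quasi-isomorphism.

\emph{Leibniz case.} The decomposition maps of $K$ restrict a total order to each block, and order the blocks by their least elements. Thus $\Psi:sQ_r\to(sN)^{\otimes r}$ numbers the cycles according to their least vertices, reads each cycle from that vertex, and forgets the order.

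Let $\mathcal B$ be the two-sided bar resolution of $R$, spanned by the tensors $(a\,|\,x_1,\dots,x_m\,|\,b)$. Let $\mathcal W$ be spanned by $r$-tuples of such tensors, together with a total order on the set formed by their inner entries and by $r$ marks $*_1,\dots,*_r$. We require that $*_1<\dots<*_r$ and that the inner entries of the $j$-th tensor come after $*_j$.

The differential of $\mathcal W$ is that of $\mathcal B^{\otimes r}$, with two rules for the order. The product of two inner entries takes the earlier of their places. An entry multiplied into an outer factor loses its place.

Put $\mathcal R=(R\otimes R^{op})^{\otimes r}$. Up to suspension, $\Psi$ is obtained on $Q_r$ by applying $R^{\otimes r}\otimes_{\mathcal R}-$ to the map $\mathcal W\to\mathcal B^{\otimes r}$ which forgets the order. The marks stand for the least vertices of the cycles. Both modules are cofibrant over $\mathcal R$, as one sees by filtering by the number of inner entries. So it suffices to show that the augmentation $\mathcal W\to R^{\otimes r}$ is a quasi-isomorphism.

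Define $h_j$ on the $j$-th tensor by
$$(a\,|\,x_1,\dots,x_m\,|\,b)\longmapsto(1\,|\,a,x_1,\dots,x_m\,|\,b),$$
placing the new inner entry immediately after $*_j$. This place precedes those of $x_1,\dots,x_m$. So the faces of the $j$-th tensor satisfy $d_0h_j=1$ and $d_{i+1}h_j=h_jd_i$, orders included. Moreover $h_j$ commutes with the faces of the other tensors. Thus $h_j$ is an extra degeneracy in the $j$-th direction. It contracts $\mathcal W$ onto the analogous complex in which the $j$-th tensor is replaced by an element of $R$. Doing this for $j=1,\dots,r$ in turn leaves only the marks, and the result is $R^{\otimes r}$.
\end{proof}

\head{The homotopy type of $gl(R)^+$} We can now recognize the trace map as a plus-construction.

\begin{theorem}\label{matrices}
Let $k$ be any commutative ring. Let $R$ be a unital associative $k$-algebra, possibly differential and non-negatively graded, which is degreewise flat. Then $gl(R)^+$ is naturally equivalent to $CC(R)$ as a Lie algebra up to homotopy, and to $CH(R)$ as a Leibniz algebra up to homotopy, both with zero operations. In particular $HC^\infty_*(R)\cong HC_*(R)$ and $HH^\infty_*(R)\cong HH_*(R)$.
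\end{theorem}

\begin{proof}
A functorial cofibrant replacement of $R$ is degreewise projective. It does not change the homotopy type of $gl(R)$. By flatness it does not change those of $CC(R)$ and $CH(R)$ either. So we may assume that $R$ is as in Section~4. Consider the natural maps
$$gl(R)\stackrel{\simeq}{\longleftarrow}\Omega V\stackrel{\Omega\Phi}{\longrightarrow}\Omega\BB N\stackrel{\simeq}{\longrightarrow}N .$$
On $\pi_0$ they induce the trace, which is surjective onto $\Lambda$. The map $\LL(\Omega\Phi)$ is the composite
$$U\otimes V\longrightarrow U\otimes Q\stackrel{1\otimes\Psi}{\longrightarrow}U\otimes\BB N .$$

The first map is surjective with kernel $U\otimes V^1$, since the filtration splits over $k$ by Lemma~\ref{traceless}. It is a quasi-isomorphism by Proposition~\ref{paths}.

For the second map, filter both sides by $r$. The twisting terms $\partial'$ lower $r$ on both sides, so on the quotients we find $1\otimes\Psi$ with the untwisted differentials. By Lemma~\ref{cycles}, $\Psi$ is a quasi-isomorphism of bounded below complexes of projective $k$-modules. It remains one after tensoring with $U$.

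Hence $\Omega\Phi$ is acyclic. By Theorem~\ref{plus}(iii) it is the plus-construction along its kernel on $\pi_0$, which is a perfect ideal. This kernel contains $\mP\pi_0gl(R)$ because $\mP\Lambda=0$, so the two ideals are equal. Thus $gl(R)^+\simeq N$. In the Lie case we conclude by Lemma~\ref{cyclic}.
\end{proof}

If $R$ is not flat, the same proof applied to a cofibrant replacement gives the derived cyclic and Hochschild complexes. Taking trivial coefficients gives the following integral forms of the theorems of Loday--Quillen--Tsygan and Cuvier--Loday.

\begin{corollary}\label{homology}
Let $R$ be as in Theorem~\ref{matrices}.
\begin{itemize}
\item[(1)] As a Lie algebra up to homotopy, $gl(R)$ has Quillen homology
$$H^Q_{n-1}(gl(R))\cong\bigoplus_{r\geq1}H_n\big(\Sigma_r;(sCC(R))^{\otimes r}\big).$$
\item[(2)] The classical Leibniz homology of $gl(R)$ is
$$HL_n(gl(R))\cong\bigoplus_{r\geq0}H_n\big((sCH(R))^{\otimes r}\big).$$
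Over a field, this is the tensor algebra on $HH_{*-1}(R)$.
\end{itemize}
\end{corollary}

\begin{proof}
As before we may assume that $R$ is degreewise projective. Applying $k\otimes_U-$ to $\LL(\Omega\Phi)$ shows that $V\to\BB N$ is a quasi-isomorphism. In the Lie case, $C(r)$ is equivalent to a projective resolution of the sign representation, shifted by $r-1$. In the Leibniz case, $k\oplus sV$ is Loday's complex of $gl(R)$, and $k\oplus s\BB N=\bigoplus_{r\geq0}(sN)^{\otimes r}$.
\end{proof}

\head{Algebras without unit} An algebra $R$ is \emph{$H$-unital} if its bar complex $\overline{\mathcal B}=\bigoplus_{p\geq1}(sR)^{\otimes p}$ is acyclic \cite{Wo}. In characteristic zero, the role of this condition in the homology of $gl(R)$ is known from \cite{Ha,Wo}.

\begin{proposition}\label{nonunital}
Let $R$ be degreewise projective, not necessarily unital. The trace $gl(R)\to CC(R)$ is the plus-construction of Lie algebras up to homotopy if and only if $R$ is $H$-unital.
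\end{proposition}

\begin{proof}
In the Lie case the unit was used only to contract the complex $Z$ of Proposition~\ref{paths}. After replacing $C$ by $K$, we have $sZ=s^q\overline{\mathcal B}^{\otimes a}$. So $H$-unitality suffices.

Conversely, let $j\geq1$ be the least degree with $H_j(\overline{\mathcal B})\neq0$. We use trivial coefficients, that is, we replace $U$ by $k$. By (\ref{piece}), the complex $s(V^a/V^{a+1})$ has no homology below degree $aj$. So $sV^2$ has none below degree $2j$, and $H_j(sV^1)$ surjects onto $H_j(s(V^1/V^2))$. The diagrams without cycles give a direct summand $E^{\langle1\rangle}\otimes H_j(\overline{\mathcal B})$ of the latter group. It is non-zero, because $E^{\langle1\rangle}=sl(k)$ is a non-zero free module.

Thus $V\to Q$ is not a quasi-isomorphism, whereas $\Psi$ is one by Lemma~\ref{cycles}. So the trace does not preserve Quillen homology.
\end{proof}

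\end{document}
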